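\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,hyperref,times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eop}{\hspace*{\fill}{\footnotesize $\blacksquare$}\medskip}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\hW}{\mathcal{W}}
\newcommand{\hH}{\mathcal{H}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\parthead}[2]{\bigskip\begin{center}{\bf PART #1}\\[2pt]{\bf #2}\end{center}}

\title{Skew translation quadrangles of odd order: a short way to the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\subsection*{abstract}
A theorem of K.~Thas, also obtained by Bamberg, Glasby and Swartz, states that a skew translation generalized quadrangle (STGQ) of order $(q,q)$, $q$ odd, is the symplectic quadrangle $\hW(q)$. Both proofs end with a theorem of Ghinelli. In this note,
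\begin{itemize}
\item[---] we show for every odd $q$, by three short elementary arguments, that the elation group is the Heisenberg group over $\F_q$;
\item[---] we complete the classification without Ghinelli's theorem when $q$ is a prime or the square of a prime;
\item[---] we give a short proof, at full strength, of Thas's centrality theorem for STGQs of order $(s,t)$ with Property (*).
\end{itemize}
This falls short of an independent proof of the whole classification. For $q=p^h$ with $h\geq 3$, the identification of the Kantor family inside the Heisenberg group is still quoted from Ghinelli.

\tableofcontents

\section{Introduction}

Let $H$ be a group with a central subgroup $\bS$ such that $H/\bS$ is abelian. Commutation then gives an alternating bi-additive map
\begin{equation}
\chi: H/\bS\times H/\bS\longrightarrow \bS:(g\bS,h\bS)\longmapsto [g,h].
\end{equation}
For the elation group of $\hW(q)$, $q$ odd, this map is the determinant on $\F_q^2$, and the group is the Heisenberg group $\hH_1(q)$ of unitriangular $(3\times 3)$-matrices. For the elation group of an arbitrary STGQ, with $\bS$ the group of symmetries, neither the centrality of $\bS$ nor a field is given in advance. Both have to be found on the way to the following result.

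\begin{theorem}[Thas \cite{Thas}; Bamberg, Glasby and Swartz \cite{BGS}]
\label{main}
Let $(\mS^x,H)$ be an STGQ of order $(q,q)$, $q$ odd. Then $\mS\cong\hW(q)$, and the action of $H$ on $\mS$ is equivalent to that of $\hH_1(q)$ as an elation group of $\hW(q)$.
\end{theorem}

\subsection{The known results}

For prime $q$, the classification goes back to Bloemen, J.~A.~Thas and Van Maldeghem \cite{BTV}. The two proofs for general $q$ depend on the next theorem, whose notation is explained in \S\ref{prel}.

\begin{theorem}[Ghinelli {\cite[Theorem 6]{Ghi}}, as stated in {\cite[\S 3]{BGS}}]
\label{Ghi}
Let $(\mS^x,H)$ be an STGQ of order $(q,q)$, $q$ odd, with group of symmetries $\bS$ and Kantor family $(\mF,\mF^*)$. Suppose that every conjugacy class of $H$ meets $\bS$ or a member of $\mF$. Then $H\cong\hH_1(q)$, and the Kantor family is the one arising from $\hW(q)$.
\end{theorem}

Bamberg, Glasby and Swartz verify the hypothesis by a lemma of Yoshiara \cite{Yos}. The determination of the group is left to \cite{Ghi}, together with a correction by Ghinelli and Ott printed in \cite{BGS}.

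Thas determines the group himself. He derives centrality from Benson's congruence, an averaging lemma and an extremal argument on fixed lines. He then computes exponents and applies Hiramine's theorem on groups of semifield type \cite{Hira}. For the Kantor family inside $\hH_1(q)$ he refers to \cite{Ghi}.

\subsection{The present results}

The following theorem is proved from the coset description of an STGQ, using only textbook facts on finite groups and fields.

\begin{theorem}
\label{new}
Let $(\mS^x,H)$ be an STGQ of order $(q,q)$, $q$ odd.
\begin{itemize}
\item[{\rm (i)}] We have $q=p^h$ with $p$ prime, $H\cong\hH_1(q)$ and $Z(H)=\bS$.
\item[{\rm (ii)}] If $h\leq 2$, the conclusion of Theorem \ref{main} holds.
\end{itemize}
\end{theorem}

Part (i) replaces all the steps of \cite{Thas} listed above that precede the appeal to \cite{Ghi}. Swapping two factors determines the conjugacy classes, the pigeonhole principle gives centrality, and one commutator identity gives the field.

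For $h\geq 3$ I have not found a replacement for the last step. In that case Theorem \ref{main} is obtained here only by quoting Theorem \ref{Ghi} for the group $\hH_1(q)$, and I have not checked the proof of that theorem. The step has real content; see Remark \ref{rest}.

The same method proves the centrality theorem of \cite{Thas} for all parameters, independently of \cite{Ghi}. Property (*) is recalled in \S\ref{star}.

\begin{theorem}[Centrality, Thas \cite{Thas}]
\label{cent}
Let $(\mS^x,H)$ be an STGQ of order $(s,t)$ with {\rm (*)}, and assume that $s$ is odd if $s=t$. Then the members of $\mF^*$ are abelian and $Z(H)=\bS$. If a nontrivial element of $H$ fixes an affine line, its fixed affine lines are precisely the affine lines through $s/t$ points of one line on $x$.
\end{theorem}

\subsection{Structure of the paper}

After the preliminaries there are three parts.

\quad I--- We determine the conjugacy class of an element that fixes an affine line.

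\quad II--- We deduce Theorem \ref{cent}.

\quad III--- We construct the field, encode the Kantor family in one function $\F_q^2\to\F_q$, and prove Theorem \ref{new}.

\section{Some preliminaries}
\label{prel}

All quadrangles are finite and thick. We write $a^g=g^{-1}ag$ and $[a,g]=a^{-1}a^g$. The set of nontrivial elements of a group $A$ is $A^\times$.

\subsection{STGQs}

An {\em STGQ} $(\mS^x,H)$ of order $(s,t)$ consists of a generalized quadrangle $\mS$ of that order, a point $x$ and a group $H$ of automorphisms, subject to two conditions. First, $H$ fixes each line on $x$ and is sharply transitive on the points not collinear with $x$. Second, $H$ contains a group $\bS$ of $t$ {\em symmetries}, that is, automorphisms fixing every point collinear with $x$. The points not collinear with $x$ and the lines not on $x$ are called {\em affine}.

We use the standard coset description \cite[Chapter 8]{PT}. The group $H$ has order $s^2t$, and $\bS\unlhd H$. The stabilizers of the lines through a chosen affine point form a set $\mF$ of $t+1$ subgroups of order $s$. The groups $A^*=A\bS$, $A\in\mF$, have order $st$ and form the set $\mF^*$. For distinct $A,B,C\in\mF$ we have
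\begin{itemize}
\item[(K1)] $AB\cap C=\{\id\}$;
\item[(K2)] $A^*\cap B=\{\id\}$.
\end{itemize}
In particular $H=A^*B$ and $A^*\cap B^*=\bS$. The pair $(\mF,\mF^*)$ is the {\em Kantor family}.

The affine points are the elements of $H$, and the affine lines are the cosets $gA$. Each $A\in\mF$ gives a line $[A]$ on $x$, whose other points are the cosets $gA^*$. The remaining incidences are inclusions, and $H$ acts by left multiplication. So the group and its Kantor family determine both the quadrangle and the action.

\subsection{The Heisenberg group and $\hW(q)$}
\label{model}

Let $q$ be an odd prime power, put $V=\F_q^2$, and let $\langle u,v\rangle=u_1v_2-u_2v_1$. We represent $\hH_1(q)$ as $V\times\F_q$ with
\begin{equation}
\label{law}
(u,\eta)(v,\zeta)=(u+v,\ \eta+\zeta+\langle u,v\rangle).
\end{equation}
Here $(v,\zeta)$ corresponds to the unitriangular matrix with superdiagonal $v_1,v_2$ and corner entry $(\zeta+v_1v_2)/2$.

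The quadrangle $\hW(q)$ consists of the totally isotropic $1$- and $2$-spaces of $\F_q\oplus V\oplus\F_q$ for the form
\[
\big((\alpha,v,\zeta),(\alpha',v',\zeta')\big)\longmapsto \alpha\zeta'-\alpha'\zeta-\langle v,v'\rangle .
\]
Let $(u,\eta)$ act as the isometry $(\alpha,v,\zeta)\mapsto(\alpha,\ v+\alpha u,\ \zeta+\alpha\eta+\langle u,v\rangle)$. This makes $\hH_1(q)$ an elation group about $(0,0,1)$, with symmetries $(0,\eta)$. At the affine point $(1,0,0)$, the members of $\mF$ are the groups $L\times\{0\}$, where $L$ is a $1$-space of $V$. We call this family {\em classical}.

\parthead{I}{STRUCTURE THEORY}

\section{Conjugacy classes}

Throughout, $(\mS^x,H)$ is an STGQ of order $(s,t)$. We put $T=H/\bS$ and write $\overline{A}$ for the image of $A\in\mF$ in $T$. For $A\ne B$ we have $\overline{A}\cap\overline{B}=\{\id\}$ and $T=\overline{A}\,\overline{B}$.

\subsection{Property (*)}
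\label{star}

Property (*) of \cite{Thas} asks that the stabilizer in $H$ of any point $y\ne x$ collinear with $x$ fix all points of $xy$. The stabilizer of $gA^*$ is $gA^*g^{-1}$, so (*) means that every $A^*$ is normal in $H$.

The first lemma is the classical argument for congruence partitions; see Andr\'e \cite{Andre}.

\begin{lemma}
\label{ab}
If {\rm (*)} holds, then $T$ and the members of $\mF$ are abelian. If $s=t$, then {\rm (*)} holds and $s$ is a prime power.
\end{lemma}

{\em Proof}.\quad
Let $A,B,C\in\mF$ be distinct. Under (*) their images are normal and meet trivially, so they commute with each other. Hence $\overline{A}$ is centralized by $\overline{B}\,\overline{C}=T$. As $A$ is arbitrary, $T$ is abelian, and so is $A\cong\overline{A}$.

Now let $s=t$. By counting, the $s+1$ groups $\overline{A}$ cover $T$. Given $g\in T$ and $B\neq A$, write $g=ab$ with $a\in\overline{A}$ and $b\in\overline{B}$. Then $\overline{A}^{\,g}\cap\overline{B}=(\overline{A}\cap\overline{B})^b=\{\id\}$. Hence $\overline{A}^{\,g}=\overline{A}$, which is (*).

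Finally, take $a\in\overline{A}$ of prime order $p$, and any $b\in\overline{B}^\times$. The product $ab$ lies in a third group $\overline{C}$, so $b^p=(ab)^p\in\overline{B}\cap\overline{C}=\{\id\}$. Thus $s=|B|$ is a power of $p$.
\eop

\subsection{Conjugacy lemma}

The conclusion of the next lemma is known from \cite{Thas} and, for $s=t$, from \cite{BGS,Yos}. For $s=t$ we obtain it from the familiar pairing of $bc$ with $cb$.

The case $s\neq t$ is needed only for Theorem \ref{cent}. There we argue as in \cite{Thas}, and use three standard results.
\begin{itemize}
\item[(a)] The parameters of an STGQ satisfy $t\leq s$, since $x$ is regular \cite[1.3.6]{PT}.
\item[(b)] They are powers of one prime (Chen; Hachenberger \cite{Hach}).
\item[(c)] If an automorphism fixes $n_0$ points and moves $n_1$ points to collinear points, then $(t+1)n_0+n_1\equiv st+1\pmod{s+t}$ (Benson, see \cite[1.9.1]{PT}).
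\end{itemize}

\begin{lemma}[Conjugacy lemma]
\label{conj}
Assume {\rm (*)}, and let $s$ be odd if $s=t$. For $A\in\mF$ and $a\in A^\times$, the conjugacy class of $a$ is $a\bS$.
\end{lemma}

{\em Proof}.\quad
Since $T$ is abelian, $a\bS$ is a union of classes. Suppose that one of them, $K$, does not contain $a$. Then $K\subseteq A^*\setminus(A\cup\bS)$. So $K$ meets no member of $\mF$, and no member of $\mF^*$ except $A^*$.

Let $s=t$ be odd. Let $\Omega$ be the set of ordered pairs $(b,c)$ of nontrivial elements, taken from different members of $\mF$, such that $bc\in K$. As $cb$ is conjugate to $bc$, the map $(b,c)\mapsto(c,b)$ is an involution of $\Omega$ without fixed points. So $|\Omega|$ is even.

For fixed $B\in\mF$, the set $B^*$ and the $s$ sets $BC^\times$ with $C\ne B$ are pairwise disjoint, by (K1) and (K2). Their sizes add up to $s^2+s\cdot s(s-1)=s^3$, so they partition $H$. Thus each $k\in K$ has exactly one expression $k=bc$ with $b\in B$, $c\in C^\times$, $C\neq B$ if $B\ne A$, and none if $B=A$. In such an expression $b\neq\id$, because $k\notin C$. Hence $|\Omega|=s|K|$. This is odd, since $|K|$ divides $s^3$, and we have a contradiction.

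Let $s\ne t$. An element of $K$ fixes the $s+1$ points of $[A]$, and moves the other $st$ points collinear with $x$ along their lines through $x$. It maps no affine point to an equal or collinear point, since $K$ meets no member of $\mF$. So (c) gives $st\equiv 0\pmod{s+t}$. By (b), the sum of two different powers of a prime is then a power of that prime, which is impossible.
\eop

\parthead{II}{EXISTENCE OF ROOT-ELATIONS}

\section{Centrality}

By Lemma \ref{conj}, a normal subgroup of $H$ that contains an element of $A^\times$ contains $\bS$. Thas applies this observation to normal abelian subgroups supplied by theorems of Alperin--Glauberman and Gillam. We apply it to the center of a quotient of $A^*$.

\medskip
{\em Proof of Theorem \ref{cent}}.\quad
The group $H$ is a $p$-group and $t\leq s$, by Lemma \ref{ab} if $s=t$, and by (a) and (b) otherwise.

Let $A\in\mF$ and $Y=[A^*,A^*]$. Then $Y\unlhd H$ and $Y\leq\bS$. Suppose that $Y\neq\{\id\}$, and choose $N\unlhd H$ of index $p$ in $Y$. The group $Y/N$ is central in $H/N$, so
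\[
A\longrightarrow \mathrm{Hom}(\bS/Y,\,Y/N):\ a\longmapsto\big(zY\mapsto [z,a]N\big)
\]
is a well-defined homomorphism. Its target has order at most $|\bS/Y|<t\leq|A|$, so its kernel contains some $a\ne\id$. Modulo $N$, this element commutes with $\bS$ and with the abelian group $A$. It therefore lies in the center of $A^*/N$. That center is normal in $H/N$, so it contains the image of the class $a\bS$, and hence $\bS/N$. But then $A^*/N=A\bS/N$ is abelian, contrary to $N<Y$. So every $A^*$ is abelian.

For $B\neq A$, it follows that $\bS$ is centralized by $A^*B^*=H$. Conversely, let $abz$ be central, with $a\in A$, $b\in B$, $z\in\bS$. Then $a$ commutes with $B$ and with $A^*$, so $a$ is central, and $a=\id$ by Lemma \ref{conj}. Now $b$ is central, so also $b=\id$. Hence $Z(H)=\bS$.

A nontrivial element fixing an affine line is conjugate to some $a\in A^\times$, $A\in\mF$. Such an $a$ fixes the line $gB$ if and only if $a^g\in B$. Since $a^g\in a\bS$, this means that $B=A$ and $g\in C_H(a)$. The group $C_H(a)$ has order $s^2$ and contains $A^*$. So the fixed affine lines are exactly those through the $s/t$ points $gA^*$ with $g\in C_H(a)$.
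\eop

\begin{remark}{\rm
For odd $s=t$, Lemma \ref{conj} says that $H$ is a Camina group. Centrality could then also be deduced from the structure theory of Camina $p$-groups due to Macdonald \cite{Mac} and to Dark and Scoppola \cite{DS}. The abelian subgroup $A$ allows us to do without that theory.
}\end{remark}

\parthead{III}{SQUARE ODD STGQS}

\section{Square STGQs of odd order}

From now on $s=t=q$ is odd. By Lemma \ref{ab} we have $q=p^h$, and Lemma \ref{conj} and Theorem \ref{cent} apply.

\subsection{The field}

Call a function $f:V\to\F_q$ {\em admissible} if it is additive on every $1$-space of $V=\F_q^2$, and
\begin{equation}
\label{adm}
f(u+v)-f(u)-f(v)\neq\langle u,v\rangle\quad\mbox{for all linearly independent }u,v.
\end{equation}
The identification of the group in the next proposition is the case of Hiramine's theorem \cite{Hira} used in \cite{Thas}. We prove it directly.

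\begin{proposition}
\label{heis}
There are an admissible function $f$ and an isomorphism $H\to\hH_1(q)$ that maps $\bS$ to $\{0\}\times\F_q$ and the members of $\mF$ to the groups
\begin{equation}
\label{graph}
\{(v,f(v))\mid v\in L\},\qquad L\mbox{ a $1$-space of }V.
\end{equation}
\end{proposition}

{\em Proof}.\quad
Write $T$ and $\bS$ additively. The commutator map $\chi:T\times T\to\bS$ is bi-additive and alternating, and vanishes on each $\overline{A}\times\overline{A}$. For nonzero $a\in\overline{A}$, the map $\chi(a,\cdot)$ is onto by Lemma \ref{conj}. So it restricts to a bijection $\overline{B}\to\bS$ for each $B\neq A$.

Fix distinct $A,B,C\in\mF$. Their images are pairwise complementary, so we can write $T=F\times F$, for an abelian group $F$ of order $q$, with $\overline{A}=F\times 0$, $\overline{B}=0\times F$ and $\overline{C}$ the diagonal. The $q$ images other than $\overline{B}$ are graphs $\{(y,My)\mid y\in F\}$ of additive maps $M:F\to F$. Fix a nonzero $e\in F$. Since the images cover $T$, every element of $F$ has the form $Me$.

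Put $y\circ z=\chi((y,0),(0,z))$. The vanishing of $\chi$ on the graph of $M$ reads
\begin{equation}
\label{key}
y\circ Mz=z\circ My\qquad(y,z\in F).
\end{equation}
The diagonal gives $y\circ z=z\circ y$. Identify $F$ with $\bS$ through the additive bijection $y\mapsto e\circ y$. Then $\circ$ is a commutative, distributive multiplication on $F$, with identity $e$ and without zero divisors. Taking $z=e$ in (\ref{key}) gives $My=y\circ m$, where $m=Me$. So (\ref{key}) becomes
\[
y\circ(m\circ z)=(y\circ m)\circ z\qquad(y,m,z\in F).
\]
Hence $F$ is the field $\F_q$. Moreover $T=V$, the images of the members of $\mF$ are the $1$-spaces, and $\chi=\langle\cdot,\cdot\rangle$.

Every element of $H$ is uniquely a product $abz$ with $a\in A$, $b\in B$, $z\in\bS$. If its image in $T$ is $v$, give it the coordinates $(v,\ 2z+v_1v_2)$. The $\bS$-component of $(abz)(a'b'z')$ is $z+z'-v_1'v_2$, so the coordinates multiply according to (\ref{law}). As $q$ is odd, this is an isomorphism onto $\hH_1(q)$.

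The members of $\mF$ project bijectively onto the $1$-spaces, so they have the form (\ref{graph}) for a single function $f$. They are subgroups, so $f$ is additive on each $1$-space. Condition (\ref{adm}) is (K1).
\eop

\subsection{The Kantor family}

\begin{lemma}
\label{prime}
If $q=p$, every admissible function is additive.
\end{lemma}

{\em Proof}.\quad
For independent $u,v$, write $f(u+v)-f(u)-f(v)=\lambda\langle u,v\rangle$ with $\lambda\in\F_p$. If $\lambda\neq0$, the pair $\lambda u,\lambda v$ violates (\ref{adm}).
\eop

The next proof uses power sums, in the manner of Hermite's criterion for permutation polynomials.

\begin{lemma}
\label{square}
If $q=p^2$, every admissible function is additive.
\end{lemma}

{\em Proof}.\quad
Let $\Tr:\F_q\to\F_p$ be the trace, and fix $\beta\in\F_q^\times$. It suffices to show that $\Tr(\beta f)$ is additive. For each $v\in V$ there is a unique $c(v)\in\F_q$ such that
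\[
\Tr(\beta f(yv))=\Tr(y\,c(v))\qquad(y\in\F_q),
\]
and $c(yv)=y\,c(v)$. For a basis $(u,w)$ of $V$, put
\[
g(m)=c(w+mu)-c(w)-m\,c(u)\qquad(m\in\F_q).
\]
We will show that $g=0$. Then $c$ is linear, and $\Tr(\beta f)=\Tr(c)$ is additive.

\smallskip
{\sc Two power sums}.\quad
For $y\neq 0$, the map
\[
m\longmapsto f(yw+ymu)-f(yw)-f(ymu)-\langle yw,ymu\rangle
\]
permutes $\F_q$. Indeed, equal values at $m\ne m'$ would violate (\ref{adm}) for the pair $yw+ymu$, $y(m'-m)u$. Multiplying by $\beta$ and taking the trace gives the function $X-Y$, where
\[
X(m)=\Tr(y\,g(m)),\qquad Y(m)=\Tr(\beta\langle w,u\rangle y^2m).
\]
So $X-Y$ takes each value of $\F_p$ exactly $p$ times. The same holds for $-X-Y$ (replace $y$ by $-y$) and for $Y$. Each of these three functions therefore has sum $0$ and sum of squares $0$ in $\F_p$. It follows that $\sum_mX(m)=\sum_mX(m)^2=0$.

Now $X(m)=yg(m)+y^pg(m)^p$, so both sums are polynomials in $y$ of degree at most $2p<q$, and they vanish on $\F_q$. The coefficients of $y$ and of $y^{p+1}$, respectively, give
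\begin{equation}
\label{sums}
\sum_m g(m)=0,\qquad \sum_m g(m)^{p+1}=0.
\end{equation}
These identities hold for every basis.

\smallskip
{\sc Change of basis}.\quad
View $g$ as a polynomial of degree less than $q$. For $z\in\F_q$, expand
\[
g(z+Z)-g(z)=\sum_{k=1}^{q-1}\gamma_k(z)Z^k.
\]The function $g_z$ belonging to the basis $(w+zu,u)$ satisfies $g_z(0)=0$ and
\[
g_z(m)=m\big(g(z+m^{-1})-g(z)\big)=\sum_{k=1}^{q-1}\gamma_k(z)\,m^{1-k}\qquad(m\neq0).
\]
Recall that $\sum_{m\ne0}m^n$ is $-1$ if $q-1$ divides $n$, and $0$ otherwise. So the first identity of (\ref{sums}), applied to $g_z$, gives $g'(z)=\gamma_1(z)=0$ for all $z$. Hence $g(m)=P(m^p)$ for a polynomial $P$ of degree less than $p$.

Only the indices $k=pj$ with $1\leq j\leq p-1$ now occur, and $\gamma_p(z)=P'(z^p)$. For $m\neq0$ we get
\[
g_z(m)^{p+1}=\sum_{i,j=1}^{p-1}\gamma_{pi}(z)^p\,\gamma_{pj}(z)\,m^{-(i-1)-p(j-1)}.
\]
The exponent is divisible by $q-1$ only for $i=j=1$. The second identity of (\ref{sums}) thus gives $P'(z^p)=0$ for all $z$. Since $\deg P<p$, the polynomial $P$ is constant, and $g=g(0)=0$.
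\eop

\subsection{Main result}

{\em Proof of Theorem \ref{new}}.\quad
Part (i) follows from Lemma \ref{ab}, Theorem \ref{cent} and Proposition \ref{heis}. If $h\leq2$, the function $f$ of Proposition \ref{heis} is additive, by Lemmas \ref{prime} and \ref{square}. Then $(v,\zeta)\mapsto(v,\zeta-f(v))$ is an automorphism of $\hH_1(q)$ that takes the family (\ref{graph}) to the classical family. Part (ii) now follows from \S\ref{model}.
\eop

For $h\geq 3$, Lemma \ref{conj} and the equality $H=\bigcup_{A\in\mF}A^*$ verify the hypothesis of Theorem \ref{Ghi}. Theorem \ref{main} then follows from that quoted result, as it does in \cite{BGS,Thas}.

\begin{remark}[The remaining step]
\label{rest}{\rm
To remove the quotation, it would be enough to show that admissible functions are additive for every odd $q$. Every admissible function defines a family satisfying (K1) and (K2), so no hypothesis has been lost in this reformulation.

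The argument of Lemma \ref{prime} looks at only three members of $\mF$ at a time, and that cannot suffice in general. Take $q=25$ and a non-cube $\varepsilon\in\F_q^\times$. On three $1$-spaces define
\[
f(y,0)=f(0,y)=0,\qquad f(y,y)=\varepsilon y^5 .
\]
The three subgroups (\ref{graph}) satisfy (K1) in every order, because $\varepsilon y^5\neq\pm y^2$ for $y\ne0$. Yet $f$ is not the restriction of an additive function on $V$.
}\end{remark}

\end{document}
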